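\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restatedA}{Theorem~\ref{stable}}
\newtheorem*{restatedB}{Theorem~\ref{negative}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pin}{\mathit{Pin}(2)}

\begin{document}

\title[Stable Adjunction without Floer Homology]{Stable Adjunction for Spin Four-Manifolds without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed four-manifold with $b_2^+>2$, carrying a spin structure with odd Seiberg-Witten invariant. Brass proved that two disjoint surfaces in $X\#(S^2\times S^2)$ cannot both violate the adjunction inequality. We give a short proof that uses neither Floer homology nor a gluing theorem. From two such surfaces we build an explicit metric and a circle of perturbations for which the Seiberg-Witten equations have no solution, and a Borsuk-Ulam argument rules this circle out. The proof works for any number of stabilizations. It also shows that a closed spin four-manifold of negative signature contains at most $b_2^+-3$ disjoint surfaces violating the adjunction inequality.
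\end{abstract}

\maketitle

\section{Introduction}

In \cite{Brass}, Brass used involutive Floer homology to show that part of the adjunction inequality survives a connected sum with $S^2\times S^2$, although this operation kills the Seiberg-Witten invariants. Following him, we say that a smoothly embedded surface $S$ in a spin four-manifold \textit{violates the adjunction inequality} if
\[[S]^2>\max\{2g(S)-2,\,0\}.\]
(All four-manifolds and surfaces are smooth, closed, connected and oriented. Cohomology has coefficients in $\F:=\mathbb{Z}_2$ unless others are indicated.) His main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.8]{Brass}}]\label{main}
Let $X$ be a four-manifold with $b_2^+(X)>2$. If $X\#(S^2\times S^2)$ contains two disjoint surfaces which both violate the adjunction inequality, then $SW_{X,\s}=0$ mod $2$ for every spin structure $\s$ on $X$.
\end{theorem}

The proof in \cite{Brass} constructs a mixed invariant in involutive monopole Floer homology, together with composition and stabilization formulas. It then shows that the reduced involutive homology of a connected sum of circle bundles vanishes. That step relies on a Heegaard Floer computation, on the isomorphism between the Heegaard and monopole theories, and on a calculation of the involution in coupled Morse homology.

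In this paper, we prove Theorem~\ref{main} using only the standard theory of the Seiberg-Witten equations on a closed manifold and the index theorem for families. The number of stabilizations plays no role in the argument, so we prove the following statement, whose case $m=1$ is Theorem~\ref{main}.

\begin{theorem}\label{stable}
Let $X$ be a four-manifold with $b_2^+(X)>2$, and let $m\geq0$. If $X\#m(S^2\times S^2)$ contains $m+1$ pairwise disjoint surfaces which all violate the adjunction inequality, then $SW_{X,\s}=0$ mod $2$ for every spin structure $\s$ on $X$.
\end{theorem}

The number $m+1$ cannot be lowered, since each summand contains a sphere of square $2$. The same argument gives a bound with no hypothesis on Seiberg-Witten invariants.

\begin{theorem}\label{negative}
Let $W$ be a spin four-manifold with $\sigma(W)<0$. If $W$ contains $r\geq1$ pairwise disjoint surfaces which all violate the adjunction inequality, then $r\leq b_2^+(W)-3$.
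\end{theorem}

In particular, we recover \cite[Corollary 1.9]{Brass}:

\begin{corollary}
For a homotopy $K3$ surface $X$, at least one of any two disjoint surfaces in $X\#(S^2\times S^2)$ satisfies $[S]^2\leq\max\{2g(S)-2,0\}$.
\end{corollary}
\begin{proof}
This manifold is spin, with $\sigma=-16$ and $b_2^+=4$. Apply Theorem~\ref{negative}.
\end{proof}

The proof has two steps. The first concerns the moduli space over a sphere $S^{b_2^+-1}$ of perturbations, and one characteristic number $w\in\F$ of this space. The number $w$ is computed by the index theorem, so stabilization does not change it. Charge conjugation shows that an odd invariant $SW_{X,\s}$ forces $b_2^+(X)=3$ and $w=1$. It also shows that, when $w=1$, there are solutions over every great sphere of codimension at most two. The second step turns $r$ disjoint surfaces violating the adjunction inequality into a great sphere $S^{r-1}$ over which there are no solutions. This takes one integration by parts and one scalar curvature computation.

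Several ingredients come from earlier work. The sphere of perturbations with its antipodal action is due to Baraglia \cite{Baraglia}, and also underlies Brass's invariant. Proposition~\ref{odd} is a special case of \cite[Theorem 1.1]{Baraglia}, which extends results of Morgan-Szab\'o \cite{MS}, Ruberman-Strle \cite{RS}, Bauer \cite{Bauer} and Li \cite{Li}. Lemma~\ref{wall} is a case of the wall-crossing formula of Li-Liu \cite{LL}; see also \cite{BK}. Lemma~\ref{lebrun} adapts an estimate of LeBrun \cite[Theorem 1]{LeBrun} from harmonic forms to closed forms. We prove all three in the form we need. The use of $\Pin$ symmetry to bound $b_2^+$ is in the spirit of Furuta \cite{Furuta}, and stretching the neck around a surface goes back to Kronheimer-Mrowka \cite{KMThom}.

The closest earlier result on disjoint surfaces is Strle's \cite[Theorem B]{Strle}, proved with cylindrical end moduli spaces. In the setting of Theorem~\ref{negative} it gives $r\leq b_2^+(W)-1$. Konno \cite{Konno1} reproved it by wall-crossing in families, and developed that method further in \cite{Konno2}. His argument blows up to reach surfaces of square zero, which destroys the spin structure. The metric of Lemma~\ref{model} lets us work with surfaces of positive square directly.

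\subsection{Outline of the Paper}
Section 2 fixes conventions and lists the standard facts we use. Section 3 carries out the first step. Section 4 carries out the second and proves the theorems.

\section{Background on Seiberg-Witten Theory}

\subsection{The Equations and the Invariants}
Let $(W,\s)$ be a Riemannian spin four-manifold with spinor bundles $\mathbb{S}^\pm$, Clifford multiplication $\rho$ and scalar curvature $s$. Write $b=b_2^+(W)$, and let $\Omega^+$ be the space of real self-dual $2$-forms. We work in the usual Sobolev completions, and $\|\cdot\|$ is the $L^2$ norm.

A real $1$-form $a$ determines a $\text{spin}^c$ connection $\nabla_a=\nabla+ia$ with Dirac operator $D_a\colon\Gamma(\mathbb{S}^+)\to\Gamma(\mathbb{S}^-)$. Define $q(\phi)\in\Omega^+$ by $\langle\omega,q(\phi)\rangle=\langle i\rho(\omega)\phi,\phi\rangle$ for self-dual $\omega$. Then $|q(\phi)|=\sqrt2\,|\phi|^2$, and the Weitzenb\"ock formula reads
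\begin{equation}\label{weitz}
\|D_a\phi\|^2=\|\nabla_a\phi\|^2+\int_W\Big(\frac s4|\phi|^2+\langle d^+a,q(\phi)\rangle\Big).
\end{equation}
After a constant rescaling of $\phi$, the Seiberg-Witten equations with perturbation $\eta\in\Omega^+$ are
\begin{equation}\label{sw}
D_a\phi=0,\qquad q(\phi)-d^+a=\eta.
\end{equation}
We use the following facts; see \cite[Chapters 4--6]{Morgan} or \cite{KM}.
\begin{itemize}
\item[(1)] A reducible solution ($\phi=0$) exists if and only if the harmonic part of $\eta$ is zero.
\item[(2)] The solutions with $\eta$ in a compact set form a compact set modulo gauge. In particular, having no solution is an open condition on $\eta$.
\item[(3)] The gauge classes $[a,\phi]$ with $\phi\neq0$ and $D_a\phi=0$ form a Hilbert manifold $\mathcal{D}$. The map $F=q(\phi)-d^+a\colon\mathcal{D}\to\Omega^+$ is Fredholm of index
\[d(\s)=-\frac{\sigma(W)}4-(1-b_1(W)+b).\]
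\end{itemize}

Dividing only by the based gauge group gives a circle bundle over $\mathcal{D}$. Let $u\in H^2(\mathcal{D})$ be its Euler class. If $b>1$ and $d(\s)$ is even and nonnegative, then
\[SW_{W,\s}:=\langle u^{d(\s)/2},[F^{-1}(\eta)]\rangle\in\F,\]
where $\eta$ is any regular value of $F$ with nonzero harmonic part. For other values of $d(\s)$, the invariant is zero.

\begin{lemma}\label{four}
If $b>1$ and $SW_{W,\s}=1$, then $d(\s)=4k$ for some integer $k\geq0$.
\end{lemma}
\begin{proof}
The invariant lifts to an integer, and conjugating the $\text{spin}^c$ structure multiplies this integer by $(-1)^{(1-b_1+b)/2}$ \cite[Corollary 6.8.4]{Morgan}. By Rokhlin's theorem $\sigma/8$ is even, so this sign equals $(-1)^{d(\s)/2}$. Since $\s$ is self-conjugate and the integer is nonzero, the sign is $+1$.
\end{proof}

\subsection{Charge Conjugation}
Let $J$ be the quaternionic structure on $\mathbb{S}^\pm$. We have $D_{-a}J=JD_a$ and $q(J\phi)=-q(\phi)$. Hence $\jmath(a,\phi):=(-a,J\phi)$ takes solutions for $\eta$ to solutions for $-\eta$. Together with the constant gauge transformations, $\jmath$ generates an action of $\Pin=S^1\cup jS^1$ on configurations modulo based gauge.

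Recall (see \cite[Section 2]{Manolescu}) that
\[H^*(BS^1)=\F[u],\qquad H^*(B\Pin)=\F[V,Q]/Q^3.\]
Here $V$ has degree $4$, and $Q$ is the degree $1$ class of the double cover $p\colon BS^1\to B\Pin$. In the Gysin sequence of $p$, the kernel of $p^*$ is the ideal $(Q)$, and the image of the transfer $p_!$ is the annihilator of $Q$. Therefore $p^*V=u^2$ and $p_!u=Q^2$. By the projection formula,
\begin{equation}\label{transfer}
p_!(u^{2k+1})=Q^2V^k\qquad\text{for all }k\geq0.
\end{equation}

\section{The Moduli Space over a Sphere of Perturbations}

\subsection{Construction}
Assume that $b\geq1$.

\begin{definition}
A \textup{frame} is a linear map $\lambda\colon\R^b\to\Omega^+$ such that $\lambda(x)$ has nonzero harmonic part for all $x\neq0$. Its moduli space is
\[\M:=\{(x,[a,\phi])\in S^{b-1}\times\mathcal{D}\mid F(a,\phi)=\lambda(x)\}.\]
\end{definition}

By (1) and (2), $\M$ is compact. For $x\neq0$, the evaluation $\lambda\mapsto\lambda(x)$ is onto $\Omega^+$. So, by the Sard-Smale theorem, for a generic frame $\M$ is cut out transversely and is a closed manifold of dimension
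\[e(W):=d(\s)+b-1=b_1(W)-\frac{\sigma(W)}4-2.\]
From now on, $\M$ denotes the moduli space of a generic frame.

Since $\lambda$ is linear, $(x,[a,\phi])\mapsto(-x,[\jmath(a,\phi)])$ is a free involution of $\M$. Denote the quotient by $\Mbar$ and the projection to the parameter by
\[\pi\colon\Mbar\to\RP^{b-1}.\]
The based moduli space is a principal $\Pin$-bundle over $\Mbar$, so $Q$ and $V$ define classes on $\Mbar$, with $Q^3=0$. The class $V$ pulls back to $u^2$ on $\M$. The class $Q$ is that of the double cover $\M\to\Mbar$, so it is the pullback under $\pi$ of the degree $1$ generator of $H^*(\RP^{b-1})$.

\subsection{The Wall-Crossing Number}
The operators $D_a$ with $da=0$ have an index $\Ind\in K(\mathbb{T})$ over the Picard torus $\mathbb{T}=H^1(W;\R)/2\pi H^1(W;\mathbb{Z})$. Writing $c$ for the total Chern class, set
\[w(W):=\langle c(\Ind)^{-1},[\mathbb{T}]\rangle\in\F.\]
If $b_1(W)=0$, then $w(W)=1$.

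\begin{lemma}\label{stab}
The numbers $e(W)$ and $w(W)$ do not change under connected sum with $S^2\times S^2$.
\end{lemma}
\begin{proof}
This is clear for $e$. Let $y_i$ be a basis of $H^1(W;\mathbb{Z})$, let $z_i$ be the dual basis of $H^1(\mathbb{T};\mathbb{Z})$, and put $\Theta=\sum y_i\times z_i$. The index theorem for families \cite{AS} gives
\[\operatorname{ch}(\Ind)=\int_W\widehat A(W)\exp(\Theta)=-\frac{\sigma(W)}8+\frac1{24}\int_W\Theta^4.\]
As $H^*(\mathbb{T};\mathbb{Z})$ is torsion-free, this determines $c(\Ind)$. Thus $w(W)$ depends only on $\sigma(W)$ and on the quadruple cup product on $H^1(W;\mathbb{Z})$, and stabilization preserves both.
\end{proof}

\begin{lemma}\label{wall}
If $e(W)=2l\geq0$, then $\langle u^l,[\M]\rangle=w(W)$.
\end{lemma}
\begin{proof}
We blow up the reducibles, as in \cite{KM}. Let $\mathcal{D}_1\subset\mathcal{D}$ be the hypersurface $\|\psi\|=1$, let $B^b$ be the closed unit ball, and consider the Fredholm map
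\[G\colon\mathcal{D}_1\times[0,\infty)\times B^b\to\Omega^+,\qquad G([a,\psi],\tau,x)=\tau q(\psi)-d^+a-\lambda(x).\]
It is proper: fact (2) applied to $(a,\sqrt\tau\,\psi)$ controls $a$ and $\tau$, and elliptic estimates for $D_a\psi=0$ then control $\psi$. On the face $|x|=1$, the zero set of $G$ is transverse, misses the corner $\tau=0$, and is identified with $\M$ by $\phi=\sqrt\tau\,\psi$. Let $\delta$ be a small regular value of $G$ and of its restrictions to the two faces. Then $G^{-1}(\delta)$ is a compact cobordism from a copy of $\M$ to $P:=G^{-1}(\delta)\cap\{\tau=0\}$. The class $u$ extends over it, so $\langle u^l,[\M]\rangle=\langle u^l,[P]\rangle$.

The linear map $(a,x)\mapsto d^+a+\lambda(x)$ is onto $\Omega^+$, with kernel $\ker d\times\{0\}$. So on $P$ the point $x$ is constant, and $a$ ranges over a translate of $\mathbb{T}$, which we identify with $\mathbb{T}$. Thus $P$ is the space of pairs consisting of $a\in\mathbb{T}$ and a complex line in $\ker D_a$, and it is cut out transversely by the Dirac equation.

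Choose $N$ large and a family of linear maps $K_a\colon\mathbb{C}^N\to\Gamma(\mathbb{S}^-)$ over $\mathbb{T}$ such that every $D_a+K_a$ is onto. The kernels form a vector bundle $E$ with $[E]=\Ind+N$. The projection $E\to\mathbb{C}^N$ defines a section of $\mathcal{O}(1)^{\oplus N}$ over $\mathbb{P}(E)$ whose transverse zero set is $P$, and $u|_P=c_1(\mathcal{O}(1))$ mod $2$. Hence
\[\langle u^l,[P]\rangle=\langle c_1(\mathcal{O}(1))^{l+N},[\mathbb{P}(E)]\rangle=\langle c(E)^{-1},[\mathbb{T}]\rangle=w(W),\]
where the middle equality is the usual formula for Segre classes.
\end{proof}

In top degree, the transfer of a double cover preserves evaluation on the fundamental class. So Lemma~\ref{wall} and \eqref{transfer} give
\begin{equation}\label{key}
w(W)=\langle Q^2V^k,[\Mbar]\rangle\qquad\text{whenever }e(W)=4k+2,\ k\geq0.
\end{equation}

\subsection{Two Consequences}
We apply \eqref{key} once to $X$ and once to its stabilization.

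\begin{proposition}\label{odd}
Suppose that $b\geq3$ and $SW_{W,\s}=1$. Then $b=3$, $w(W)=1$, and $e(W)=4k+2$ for some $k\geq0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{four}, $d(\s)=4k$. A regular fiber of $\pi$ is an ordinary Seiberg-Witten moduli space. It is Poincar\'e dual to $Q^{b-1}$, and $V$ restricts to $u^2$ on it. Therefore
\[1=SW_{W,\s}=\langle Q^{b-1}V^k,[\Mbar]\rangle.\]
Since $Q^3=0$, we must have $b=3$. Then $e(W)=4k+2$, and \eqref{key} gives $w(W)=1$.
\end{proof}

\begin{proposition}\label{borsuk}
Let $W$ be a spin four-manifold with $w(W)=1$ and $e(W)=4k+2$, $k\geq0$. Suppose that, for some metric and some $r\geq1$, there is a linear map $\lambda_0\colon\R^r\to\Omega^+$ such that \eqref{sw} has no solution for any $\eta\in\lambda_0(S^{r-1})$. Then $r\leq b-3$.
\end{proposition}
\begin{proof}
By (1), each $\eta\in\lambda_0(S^{r-1})$ has nonzero harmonic part. So $r\leq b$, and $\lambda_0$ extends to a frame. By (2), a nearby generic frame still has no solutions over $S^{r-1}$. For this frame, $\pi$ takes values in $\RP^{b-1}\setminus\RP^{r-1}$. This set is empty if $r=b$, and otherwise deformation retracts onto $\RP^{b-r-1}$. By \eqref{key}, $Q^2\neq0$ on $\Mbar$. Since $Q$ is pulled back by $\pi$, it follows that $b-r-1\geq2$.
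\end{proof}

\section{Adjunction for Disjoint Surfaces}

It remains to construct $\lambda_0$ from a collection of surfaces. We first give a criterion for \eqref{sw} to have no solution.

\begin{lemma}\label{lebrun}
Let $\omega$ be a closed real $2$-form on a Riemannian spin four-manifold $W$. If \eqref{sw} has a solution, reducible or not, for $\eta=\omega^+$, then
\[\int_Ws\,|\omega^+|\leq\sqrt2\,\big(\|s\|+\|\omega^-\|\big)^2.\]
\end{lemma}
\begin{proof}
Put $s_0=s/(4\sqrt2)$, so that $s|\phi|^2/4=s_0|q(\phi)|$. Substituting $q(\phi)=d^+a+\omega^+$ in \eqref{weitz} gives
\[0\geq\int_Ws_0\,|d^+a+\omega^+|+\|d^+a\|^2+\int_W\langle d^+a,\omega^+\rangle.\]
By the triangle and Cauchy-Schwarz inequalities, the first term is at least $\int s_0|\omega^+|-\|s_0\|\,\|d^+a\|$. By Stokes' theorem, $\int da\wedge da=\int da\wedge\omega=0$. So $\|d^-a\|=\|d^+a\|$, and the last term equals $\int\langle d^-a,\omega^-\rangle\geq-\|\omega^-\|\,\|d^+a\|$. Hence
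\[\int_Ws_0|\omega^+|\leq\big(\|s_0\|+\|\omega^-\|\big)\|d^+a\|-\|d^+a\|^2\leq\frac14\big(\|s\|+\|\omega^-\|\big)^2.\]
Multiply by $4\sqrt2$.
\end{proof}

Let $S$ be a surface in $W$ with $n:=[S]^2>0$, and let $\nu$ be its normal bundle, with radial coordinate $t\in[0,\infty)$. Fix a smooth function $h\colon[0,\infty)\to[0,1]$, positive for $t>0$, with $h(t)=t$ near $0$ and $h(t)=1$ for $t\geq2$.

Given $\kappa>0$, choose a metric $g_S$ on $S$ of area $2\pi n/\kappa$, with area form $\mu$. Since $\nu$ has Euler number $n$, it has a connection whose angular form $\theta$, of period $2\pi$ on the fibers, satisfies $d\theta=-\kappa\mu$. Set $f(t):=\exp(-\kappa\int_0^th)$, and define
\[g_\nu:=dt^2+h^2\theta^2+g_S,\qquad\omega_S:=-d(f\theta)=\kappa f\,(dt\wedge h\theta+\mu).\]
Both extend smoothly over the zero section, and $g_\nu$ is a product cylinder for $t\geq2$. The volume form is $dt\wedge h\theta\wedge\mu$. So $\omega_S$ is closed and self-dual, and its norm $\sqrt2\,\kappa f$ decays like $e^{-\kappa t}$.

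\begin{lemma}\label{model}
If $S$ violates the adjunction inequality, then $\int_\nu s\,|\omega_S|>0$ for all sufficiently small $\kappa$.
\end{lemma}
\begin{proof}
The projection $\nu\to S$ is a Riemannian submersion with totally geodesic fibers of Gauss curvature $-h''/h$. If $s_S$ is the scalar curvature of $g_S$, then O'Neill's formula \cite[9.37]{Besse} gives
\[s=s_S-\frac{2h''}h-\frac{\kappa^2h^2}2.\]
Using $\int_Ss_S\,\mu=4\pi\chi(S)$ and $\int_S\kappa\mu=2\pi n$, we find
\[\int_\nu s\,|\omega_S|=8\sqrt2\,\pi^2\left(\chi(S)\int_0^\infty\kappa hf\,dt-n\int_0^\infty h''f\,dt-\frac n4\int_0^\infty\kappa^2h^3f\,dt\right).\]
The first integral equals $1$, because $\kappa hf=-f'$. The third therefore lies between $0$ and $\kappa$. In the second, $h''$ is supported in $[0,2]$, where $f\to1$ uniformly as $\kappa\to0$, so this integral tends to $\int_0^\infty h''\,dt=-1$. Thus the expression in parentheses tends to $\chi(S)+n=[S]^2-(2g(S)-2)$, which is positive.
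\end{proof}

\begin{proposition}\label{vanish}
Suppose that a spin four-manifold $W$ contains pairwise disjoint surfaces $S_1,\dots,S_r$ which all violate the adjunction inequality. Then there are a metric on $W$ and a linear map $\lambda_0\colon\R^r\to\Omega^+$ such that \eqref{sw} has no solution for any $\eta\in\lambda_0(S^{r-1})$.
\end{proposition}
\begin{proof}
Fix $\kappa$ so small that $I_i:=\int_{\nu_i}s\,|\omega_{S_i}|>0$ for every $i$. Choose a metric on $W$ in which the $S_i$ have disjoint neighborhoods isometric to $\{t\leq3\}\subset\nu_i$. For $L\geq2$, lengthen the cylinders $\{2\leq t\leq3\}$ until these neighborhoods become $\{t\leq L+1\}\subset\nu_i$, leaving the rest of $W$ unchanged. The scalar curvature stays bounded and the volume is $O(L)$, so $\|s\|^2=O(L)$.

Let $\beta$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define a closed form on $W$ by
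\[\omega_i:=-d\big(\beta(t-L)f\theta\big)\]
on the neighborhood of $S_i$, and by zero elsewhere. It equals $\omega_{S_i}$ for $t\leq L$, and it is $O(e^{-\kappa L})$ on the region $L\leq t\leq L+1$, whose volume is fixed. Hence, as $L\to\infty$,
\[\int_Ws\,|\omega_i^+|\to I_i,\qquad\|\omega_i^-\|=O(e^{-\kappa L}).\]

For $x\in\R^r$, put $\omega(x):=L^2\sum x_i\omega_i$. The $\omega_i$ have disjoint supports, and $\sum|x_i|\geq1$ when $|x|=1$. So for large $L$, uniformly in $x\in S^{r-1}$,
\[\int_Ws\,|\omega(x)^+|\geq\frac{L^2}2\min_iI_i,\qquad\text{while}\qquad\big(\|s\|+\|\omega(x)^-\|\big)^2=O(L).\]
By Lemma~\ref{lebrun}, the map $\lambda_0(x):=\omega(x)^+$ has the required property once $L$ is large enough.
\end{proof}

The theorems of the introduction now follow.

\begin{restatedA}
Let $X$ be a four-manifold with $b_2^+(X)>2$, and let $m\geq0$. If $X\#m(S^2\times S^2)$ contains $m+1$ pairwise disjoint surfaces which all violate the adjunction inequality, then $SW_{X,\s}=0$ mod $2$ for every spin structure $\s$ on $X$.
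\end{restatedA}
\begin{proof}
Suppose that $SW_{X,\s}=1$. By Proposition~\ref{odd}, we have $b_2^+(X)=3$, $w(X)=1$ and $e(X)=4k+2$ with $k\geq0$. By Lemma~\ref{stab}, the spin manifold $W:=X\#m(S^2\times S^2)$ also has $w(W)=1$ and $e(W)=4k+2$. Propositions~\ref{vanish} and~\ref{borsuk} now give $m+1\leq b_2^+(W)-3=m$, a contradiction.
\end{proof}

Taking $m=1$ proves Theorem~\ref{main}.

\begin{restatedB}
Let $W$ be a spin four-manifold with $\sigma(W)<0$. If $W$ contains $r\geq1$ pairwise disjoint surfaces which all violate the adjunction inequality, then $r\leq b_2^+(W)-3$.
\end{restatedB}
\begin{proof}
Represent a basis of $H_1(W;\mathbb{Q})$ by disjoint loops which miss the surfaces, and perform surgery on them with framings for which the spin structure extends. This preserves $b_2^+$, $\sigma$ and the neighborhoods of the surfaces, so we may assume that $b_1(W)=0$. Then $w(W)=1$. By Rokhlin's theorem, $e(W)=-\sigma(W)/4-2$ has the form $4k+2$ with $k\geq0$. Apply Propositions~\ref{vanish} and~\ref{borsuk}.
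\end{proof}

\end{document}
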